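\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}_{\lambda}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\ini}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the stability of symmetric flows]{A short proof of the asymptotic stability of symmetric flows in a channel}
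\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen, Li, Shen and Zhang on symmetric convex shear flows in a periodic channel with the non-slip boundary condition: inviscid damping and enhanced dissipation hold for the linearized Navier-Stokes system, and they persist for nonlinear perturbations of size $c\nu^{2/3}$. The proof rests on one inequality for the Rayleigh operator, which controls both the resolvent and the effect of the initial data. It uses neither the limiting absorption principle nor vorticity depletion, and it lowers the regularity required of the initial vorticity from $H^4$ to $L^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

At high Reynolds number, a laminar flow can be linearly stable and still be destroyed by a small disturbance. The transition threshold problem \cite{TTRD,BGM} asks for which exponents $\beta$ all perturbations of size $c\nu^{\beta}$ are harmless, where $\nu=Re^{-1}$. For a shear flow, the answer depends on two effects of mixing, inviscid damping and enhanced dissipation, and on their interaction with the boundary layer.

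We work in the channel $\Omega=\T\times(-1,1)$, with $\T=\R/2\pi\Z$, near a shear flow $(U(y),0)$ such that
\begin{equation}\label{S}
U\in C^{3}[-1,1],\qquad U(y)=U(-y),\qquad \min_{[-1,1]}U''>0.
\end{equation}
The model case is the plane Poiseuille flow $U=y^2$. Consider the system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\pa_t u-\nu\Delta u+U\pa_x u+(U'u^2,0)+\nabla P=f,\qquad \nabla\cdot u=0,\\
&u(t,x,\pm1)=0,\qquad u|_{t=0}=u^{\ini},
\end{aligned}\right.
\end{equation}
with $P$ periodic in $x$. The Navier-Stokes system for the perturbation of $(U,0)$ corresponds to $f=-u\cdot\nabla u$, and its linearization to $f=0$. The following results are closest to ours.
\begin{itemize}
\item For the Couette flow with non-slip walls, Chen, Li, Wei and Zhang \cite{CLWZ} proved $\beta\le\frac12$. See \cite{BH} for the damping of the boundary layer and \cite{CWZ,LSZ} for monotone flows.
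\item For the Poiseuille flow in $\T\times\R$, the bounds $\beta\le\frac34+$ and $\beta\le\frac23+$ were obtained in \cite{CEW,Del}; see \cite{LZZ,Zh} for recent work. With Navier-slip walls, $\beta\le\frac23$ was obtained in \cite{DL} and refined in \cite{Ch}. An energy method for a channel with inflow was developed in \cite{GY}.
\item With non-slip walls, symmetric flows have unstable long waves \cite{GGN}, and resolvent bounds outside the unstable region were proved in \cite{AH}. In the periodic channel, Chen, Li, Shen and Zhang \cite{CLSZ} established inviscid damping, enhanced dissipation and $\beta\le\frac23$.
\end{itemize}

The proof in \cite{CLSZ} is the only one we know of that last theorem; the later papers \cite{Ch,LWX} take its linear estimates as input. It combines several families of resolvent estimates with the limiting absorption principle and the decay estimates of \cite{WZZ}, and with the vorticity depletion theorem of \cite{IIJ}. Our goal is a direct proof that needs none of these quoted results.

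\subsection{Main results}

Let $\om=\pa_xu^2-\pa_yu^1$, and let $u_\al,\om_\al$ be the Fourier coefficients in $x$. Throughout, $u^{\ini}\in H^1_0(\Omega)$ is divergence free. For $\al\ne0$, this is the compatibility condition $\lra{\om^{\ini}_\al,e^{\pm\al y}}=0$ of \cite{CLSZ}. For $\al\neq0$, we set
\begin{align*}
\cN_\al(u)^2={}&|\al|\n{u_\al}_{L^\infty_tL^2_y}^2+|\al|\n{u_\al}_{L^2_{t,y}}^2+\n{u_\al}_{L^\infty_{t,y}}^2+\nu^{\frac12}|\al|^{\frac12}\n{\om_\al}_{L^2_{t,y}}^2\\
&+\nu^{\frac12}\n{\om_\al}_{L^\infty_tL^2_y}^2+\nu^{\frac32}\n{\pa_y\om_\al}_{L^2_{t,y}}^2+\n{\sqrt{1-y^2}\,\om_\al}_{L^\infty_tL^2_y}^2 .
\end{align*}
All constants depend only on $U$, unless we say otherwise.

\begin{theorem}\label{thm:linear}
Assume \eqref{S}. There are $\nu_0,\ve_0>0$ such that, for $0<\nu\le\nu_0$, $0\le\ve\le\ve_0$ and $\al\in\Z\setminus\{0\}$, the solution of \eqref{NS} with $f=0$ satisfies
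\[
\cN_\al\big(e^{\ve\nu^{1/2}t}u\big)\lesssim\n{\om^{\ini}_\al}_{L^2}.
\]
\end{theorem}

For the nonlinear problem, we use the norms
\[
\cE_0(u)=\n{\om_0}_{L^\infty_tL^2_y},\qquad \cE_\al(u)=\cN_\al\big(e^{\ve_0\nu^{1/2}t}u\big)\quad(\al\ne0).
\]

\begin{theorem}\label{thm:nonlinear}
Assume \eqref{S}. There is $c>0$ such that, if $0<\nu\le\nu_0$ and
\[
\mathcal I:=\sum_{\al\in\Z}\n{\om_\al^{\ini}}_{L^2}\le c\nu^{\frac23},
\]
then the solution of \eqref{NS} with $f=-u\cdot\nabla u$ is global and $\sum_{\al\in\Z}\cE_\al(u)\lesssim\mathcal I$. In particular, the non-zero modes satisfy
\begin{align*}
\n{P_{\ne0}u}_{L^2_{t,x,y}}+\nu^{\frac14}\n{P_{\ne0}\om}_{L^2_{t,x,y}}&\lesssim\mathcal I,\\
\n{P_{\ne0}u(t)}_{L^\infty_{x,y}}+\nu^{\frac14}\n{P_{\ne0}\om(t)}_{L^2_{x,y}}&\lesssim e^{-\ve_0\nu^{1/2}t}\,\mathcal I.
\end{align*}
\end{theorem}

We make two remarks.
\begin{itemize}
\item These statements contain Theorems 1.1 and 1.2 of \cite{CLSZ}. There $U\in C^4$, and $\n{\om_\al^{\ini}}_{L^2}$ is replaced by the larger norm $\n{\om_\al^{\ini}}_{H^4_\al}$. We do not improve the exponent $\frac23$.
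\item Apart from textbook facts, the only result we quote is Romanov's lemma on the primitive of the Airy function, together with its classical asymptotics (Lemma \ref{lem:airy}). It concerns one special function and does not involve $U$. The Airy estimates quoted in \cite{CLSZ} rest on the same fact.
\end{itemize}

\subsection{Key ideas and outline of the proof}

Fix $\al\ge1$. In Sections \ref{sec:ray}--\ref{sec:time}, $\n{\cdot}$ and $\lra{\cdot,\cdot}$ refer to $L^2(-1,1)$, and
\[
\nabla=(\pa_y,\al),\qquad \Delta=\pa_y^2-\al^2,\qquad b=U'',\qquad \mu=\nu/\al,\qquad\lra{\la}=1+|\la| .
\]
We write $\Delta^{-1}$ for the Dirichlet inverse. The Rayleigh and Orr-Sommerfeld operators are
\[
\cR=U-b\Delta^{-1},\qquad \cO=i\mu\Delta+\cR-\la .
\]
We equip $H^1_0(-1,1)$ and its dual with the Hilbert norms
\[
\n{\vp}_\mu^2=\mu\n{\nabla\vp}^2+\mu^{\frac12}\n{\vp}^2,\qquad \n{G}_*=\sup\big\{|\lra{G,\vp}|:\vp\in H^1_0,\ \n{\vp}_\mu\le1\big\}.
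\]
Multiplication by a Lipschitz function is bounded for both norms, and
\begin{equation}\label{dual}
\n{G}_*\le\mu^{-\frac14}\n{G},\qquad\n{i\al f^2-\pa_yf^1}_*\le\mu^{-\frac12}\n{f},\qquad\n{\Delta w}_*\le\mu^{-\frac12}\n{\nabla w}.
\end{equation}

\begin{itemize}
\item \textbf{One inviscid inequality.} For every $w\in H^1_0$, with $\psi=\Delta^{-1}w$, we prove
\[
\n{\nabla\psi}+\n{w}_\mu+\lra{\la}^{\frac14}|\psi'(\pm1)|\lesssim\mu^{\frac12}\n{\nabla w}+\n{(\cR-\la)w}_* .
\]
No viscous equation is involved. The first term on the right is the dissipation, so the resolvent estimate follows from the usual energy identity. This one bound replaces the exterior, interior and weak-type estimates of \cite{CLSZ}, and the estimates of the boundary coefficients. Three devices in its proof have counterparts in \cite[Sections 2--3]{CLSZ}: averaging the equation near a critical point, dividing the stream function by $U-\la$, and testing with a plateau function. See also \cite{LWZ,DL} for related arguments.

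\item \textbf{An approximate corrector is enough.} As in \cite{CLWZ,CWZ,CLSZ}, we pass from Navier-slip to non-slip walls with an Airy layer. Its error is $O(\mu^{1/12})$ in the norm $\n{\cdot}_*$ and can be absorbed, so no exact corrector has to be constructed.

\item \textbf{The initial data are extended to all times.} We solve an auxiliary problem that dissipates in both time directions, and apply the inviscid inequality to its Fourier transform in time. This replaces all decay estimates for the Euler equation, and it is why $L^2$ data suffice. The idea is in the spirit of Kato's theory of smooth operators \cite{Kato}.

\item \textbf{One weight gives the remaining norms.} We merge the energy estimates of \cite[Section 6]{CLSZ}, which follow \cite{CLWZ}, into a single one. The nonlinear estimate in Section \ref{sec:nonlinear} is that of \cite[Section 7]{CLSZ}.
\end{itemize}

Large wave numbers are handled by the kinetic energy alone. So in Sections \ref{sec:ray}--\ref{sec:nonslip}, $\al$ is a real number and we assume
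\begin{equation}\label{range}
\al\ge1,\qquad 0<\mu\le\mu_0,\qquad\mu\al^3=\nu\al^2\le C_0:=1+\n{U'}_{L^\infty},
\end{equation}
where $\mu_0$ is small. At the end we take $\nu_0=\mu_0$.

\section{An inequality for the Rayleigh operator}\label{sec:ray}

\begin{proposition}\label{prop:ray}
Let $\la\in\R$, $w\in H^1_0$ and $\psi=\Delta^{-1}w$. Then
\[
\n{\nabla\psi}+\n{w}_\mu+\lra{\la}^{\frac14}|\psi'(\pm1)|\lesssim E:=\mu^{\frac12}\n{\nabla w}+\n{(\cR-\la)w}_* .
\]
\end{proposition}

The reflection $y\mapsto-y$ commutes with $\cR$ and preserves the norms, so we may assume that $w$ is even or odd. Write
\[
V=U-\la,\qquad G=(\cR-\la)w=Vw-b\psi .
\]
We extend $U$ to $\R$ by setting $b(y)=b(1)$ for $|y|>1$, and we extend functions in $H^1_0$ by zero.

\subsection{Energy estimates}

Since $\n{w}^2=-\lra{\nabla w,\nabla\psi}$, we have
\begin{equation}\label{interp}
\mu^{\frac12}\n{w}^2\le E\n{\nabla\psi},\qquad\n{w}_\mu\le E+\n{\nabla\psi}.
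\end{equation}
Thus it suffices to estimate $\n{\nabla\psi}$ and $\psi'(1)$. Testing $G$ with $w/b$ gives
\begin{equation}\label{arnold}
\int\frac Vb|w|^2+\n{\nabla\psi}^2=\lra{G,w/b}=O\big(E^2+E\n{\nabla\psi}\big).
\end{equation}

\begin{lemma}\label{lem:easy}
There is a constant $\Lambda$ such that Proposition \ref{prop:ray} holds for $|\la|\ge\Lambda$. If $K\ge1$ and $\la\le U(K\mu^{1/4})$, then $\n{\nabla\psi}\le C_KE$.
\end{lemma}

\begin{proof}
We have $\n{\nabla\psi}+|\psi'(1)|\lesssim\n{w}$ by \eqref{ell}. For large $|\la|$, \eqref{arnold} therefore gives $|\la|\n{w}^2\lesssim E^2+E\n{w}$. Hence $|\la|^{1/2}\n{w}\lesssim E$, which proves the first claim. In the second case $V\ge-CK^2\mu^{1/2}$, so \eqref{interp} and \eqref{arnold} give $\n{\nabla\psi}^2\lesssim E^2+K^2E\n{\nabla\psi}$.
\end{proof}

\subsection{Estimates in the critical layer}

In this subsection and the next, we assume that
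\begin{equation}\label{H}
\la=U(a)\le\Lambda,\qquad a\ge K\mu^{\frac14},\qquad(\al\delta)^3\le4C_0,\qquad\text{where }\delta=(\mu/a)^{\frac13}.
\end{equation}
Here $K$ is large, and the constants in the next two lemmas do not depend on it. Note that $a\lesssim1$, $\delta\le\mu^{1/4}$ and $\mu^{1/2}=a^{1/2}\delta^{3/2}$. Hence
\begin{equation}\label{scale}
\n{\vp}_\mu\lesssim(a\delta)^{\frac12}\big(\delta\n{\vp'}+\n{\vp}\big).
\end{equation}
Put
\[
\kappa=(\delta/a)^{\frac12}\le K^{-\frac23},\qquad E_1=E+\kappa\n{\psi'},
\]
and define
\begin{equation}\label{defq}
r=\big||y|-a\big|,\qquad\chi=\min\big\{1,(r/\delta-1)_+\big\},\qquad q=\chi b/V .
\end{equation}
So $\chi=0$ for $r\le\delta$ and $\chi=1$ for $r\ge2\delta$. By Lemma \ref{lem:q}, $|V|\sim r(|y|+a)$.

\begin{lemma}\label{lem:layer}
We have
\begin{equation}\label{point}
|\psi(a)|+a\delta|w(a)|\lesssim a^{\frac12}E_1 .
\end{equation}
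Moreover, for every $\vp\in H^1_0$,
\begin{equation}\label{master}
|\lra{w-q\psi,\vp}|\lesssim E_1[\vp],\qquad[\vp]:=a^{-\frac12}\big(|\vp(a)|+|\vp(-a)|\big)+\kappa\n{\vp'}.
\end{equation}
\end{lemma}

\begin{proof}
If $a\ge1$, the left side of \eqref{point} vanishes. Let $a<1$. On $J=(a-\delta,a)$,
\[
\frac Gb=w(a)\frac Vb-\psi(a)+O\big(a\delta^{\frac32}\n{w'}+\delta^{\frac12}\n{\psi'}\big),
\]
and the error is $O(a^{1/2}E_1)$. Let $\zeta\ge0$ be a bump function at scale $\delta$, supported in $J$, with integral one. For $\vp=\zeta$ and for $\vp=\delta\zeta'$, we have $\n{\vp}_{L^1}\lesssim1$ and, by \eqref{scale}, $\n{\vp/b}_\mu\lesssim a^{1/2}$. Therefore
\[
\Big|\int\Big(w(a)\frac Vb-\psi(a)\Big)\vp\Big|\lesssim a^{\frac12}E_1 .
\]
On $J$ we have $(V/b)'=U'/b+O(a\delta)\sim a$. So the choice $\vp=\delta\zeta'$ bounds $a\delta|w(a)|$, and the choice $\vp=\zeta$ then bounds $|\psi(a)|$. This proves \eqref{point}.

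For \eqref{master}, write $w-q\psi=(1-\chi)w+\chi G/V$. On the set $\{r\le2\delta\}$,
\[
|w|\lesssim|w(a)|+\delta^{\frac12}\n{w'}\lesssim a^{-\frac12}\delta^{-1}E_1,\qquad|\vp|\lesssim a^{\frac12}[\vp],
\]
so $|\lra{(1-\chi)w,\vp}|\lesssim E_1[\vp]$. Next, $\delta|(\chi/V)'|+|\chi/V|\lesssim(ar)^{-1}1_{r\ge\delta}$. By \eqref{scale} and Hardy's inequality \eqref{hardy1},
\[
\n{\chi\vp/V}_\mu\lesssim\kappa\big(\n{\vp'}+\n{\vp/r}_{L^2(r\ge\delta)}\big)\lesssim\kappa\big(\n{\vp'}+\delta^{-\frac12}(|\vp(a)|+|\vp(-a)|)\big)=[\vp].
\]
Hence $|\lra{G,\chi\vp/V}|\lesssim E[\vp]$.
\end{proof}

\subsection{The coercive estimate}

\begin{lemma}\label{lem:coercive}
Under \eqref{H}, we have $\n{\nabla\psi}\lesssim E_1$.
\end{lemma}

\begin{proof}
Let $\psi_1=\psi-\psi(a)$, and let $\theta=\psi_1/V$ on $[0,a)$. Define
\[
D^2=\int_0^aV^2|\theta'|^2+\int_a^\infty|\psi'|^2+\al^2\int_0^\infty|\psi|^2 .
\]

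\textbf{Step 1.} We bound $D$. By \eqref{point}, $[\psi]\lesssim E_1$. So \eqref{master} with $\vp=\psi$, together with parity, gives
\[
\int_0^\infty\big(|\psi'|^2+\al^2|\psi|^2+q|\psi|^2\big)\lesssim E_1^2 .
\]
We have $|\psi|^2-|\psi_1|^2=2\Re\big(\overline{\psi(a)}\psi\big)-|\psi(a)|^2$. By \eqref{pv} and \eqref{point}, replacing $q|\psi|^2$ by $q|\psi_1|^2$ changes the integral by $O(E_1^2+E_1\n{\psi'})$. Now $q\ge0$ on $(a,\infty)$. On $(0,a)$ we have $q\ge b/V$ and
\[
|\psi'|^2+\frac bV|\psi_1|^2=V^2|\theta'|^2+\big(VU'|\theta|^2\big)' .
\]
The last term has integral zero, because $U'(0)=0$ and $|\psi_1|^2=o(r)$ as $y\to a$. Thus
\begin{equation}\label{D}
D^2\lesssim E_1^2+E_1\n{\psi'} .
\end{equation}
Since $|V|\sim a(a-y)$ on $(0,a)$, Hardy's inequality \eqref{hardy2} also gives
\begin{equation}\label{theta}
\n{\theta-\theta(0)}_{L^2(0,a)}\lesssim D/a .
\end{equation}

\textbf{Step 2.} We claim that
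\begin{equation}\label{theta0}
a^{\frac32}|\theta(0)|\lesssim D+E_1 .
\end{equation}
If $w$ is odd, then $\theta(0)=-\psi(a)/V(0)$, and the claim follows from \eqref{point}.

If $\al a\ge\frac12$, then $\n{\psi_1}_{L^2(0,a)}\le D/\al+a^{1/2}|\psi(a)|\lesssim a(D+E_1)$. Writing $\theta(0)V=\psi_1-V(\theta-\theta(0))$ and using \eqref{theta}, we get $a^{5/2}|\theta(0)|\lesssim a(D+E_1)$.

Finally, let $w$ be even and $\al a<\frac12$, so that $2a<1$. Take $\eta=\min\{1,(2-|y|/a)_+\}\in H^1_0$. Since $\eta'=0$ on $(-a,a)$,
\[
|\lra{w,\eta}|=|\lra{\nabla\psi,\nabla\eta}|\lesssim(a^{-\frac12}+\al a^{\frac12})D\lesssim a^{-\frac12}D .
\]
As $[\eta]\lesssim a^{-1/2}$, \eqref{master} yields $|\int_0^\infty q\psi\eta|\lesssim a^{-1/2}(D+E_1)$. The function $g=\psi\eta-\psi_11_{(0,a)}$ equals $\psi(a)$ on $(0,a]$ and satisfies $\n{g'}_{L^2(0,\infty)}\lesssim D+a^{-1/2}|\psi(a)|$. By \eqref{pv}, $\int_0^\infty qg$ obeys the same bound as $\int_0^\infty q\psi\eta$. Subtracting,
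\[
\Big|\int_0^a\chi b\theta\Big|=\Big|\int_0^aq\psi_1\Big|\lesssim a^{-\frac12}(D+E_1).
\]
Since $\int_0^a\chi b\sim a$, this and \eqref{theta} prove \eqref{theta0}.

\textbf{Step 3.} On $(0,a)$ we have $\psi'=V\theta'+U'\theta$ and $|U'|\lesssim a$. By \eqref{theta} and \eqref{theta0}, $\n{\nabla\psi}\lesssim D+a\n{\theta}_{L^2(0,a)}\lesssim D+E_1$. Now apply \eqref{D} and Young's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ray}}

By Lemma \ref{lem:easy}, we may assume $|\la|\le\Lambda$. Since $E_1\le E+K^{-2/3}\n{\psi'}$, we can fix $K$ so large that Lemma \ref{lem:coercive} gives $\n{\nabla\psi}\lesssim E$ under \eqref{H}. If \eqref{H} fails, there are two possibilities. Either $\la\le U(K\mu^{1/4})$, and Lemma \ref{lem:easy} applies. Or $\al\delta\ge1$ and $\delta\le\mu^{1/4}$, and then $\n{\nabla\psi}\le\al^{-2}\n{\nabla w}\le\mu^{1/2}\n{\nabla w}$. In all cases $\n{\nabla\psi}\lesssim E$.

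It remains to estimate $\psi'(1)$. We take $\mu_0$ so small that $K\mu_0^{1/4}\le\frac14$. Integration by parts gives
\begin{equation}\label{gamma}
\psi'(1)=\int_{-1}^1w\gamma,\qquad\gamma(y)=\frac{\sinh\al(1+y)}{\sinh2\al},\qquad|\gamma|+\al^{-1}|\gamma'|\lesssim e^{-\al(1-y)} .
\end{equation}
Let $\rho$ be the continuous piecewise linear function that equals $0$ on $[-1,\frac12]$, equals $1$ on $[\frac34,1-\mu^{1/3}]$, and vanishes at $y=1$. Put $\vp=\rho\gamma$, and write $\gamma-\vp=\gamma_1+\gamma_2$, with $\gamma_1$ supported in $[-1,\frac34]$ and $\gamma_2$ in $[1-\mu^{1/3},1]$. Then $\gamma_1\in H^1_0$ and $\n{\nabla\gamma_1}\lesssim1$, while $|\gamma_2|\le1$ and $w(1)=0$. Hence
\[
|\lra{w,\gamma_1}|+|\lra{w,\gamma_2}|\lesssim\n{\nabla\psi}+\mu^{\frac12}\n{w'}\lesssim E .
\]
Since $\al\lesssim\mu^{-1/3}$, the remaining piece $\vp\in H^1_0$ satisfies
\[
|\vp|+(1-y)|\vp'|\lesssim1,\qquad\n{\vp'}\lesssim\mu^{-\frac16},\qquad\n{\vp}_\mu\lesssim1 .
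\]
If $\la\le U(\frac14)$, then $V\gtrsim1$ on the support of $\vp$, and $|\lra{w,\vp}|=|\lra{G+b\psi,\vp/V}|\lesssim E$. Otherwise $\la=U(a)$ with $a>\frac14$. Then \eqref{H} holds, $\kappa\sim\mu^{1/6}$ and $[\vp]\lesssim1$. By \eqref{master}, \eqref{pv} and \eqref{hardy3},
\[
|\lra{w,\vp}|\lesssim E_1+|\psi(a)|+\n{(\psi\vp)'}\lesssim E+\n{\psi'}\lesssim E .
\]
This finishes the proof. \qed

\section{Resolvent estimate with the Navier-slip boundary condition}

\begin{proposition}\label{prop:navier}
Let $\la\in\R$, $w\in H^1_0$ and $\psi=\Delta^{-1}w$. Then
\[
\n{\nabla\psi}+\n{w}_\mu+\lra{\la}^{\frac14}|\psi'(\pm1)|\lesssim\n{\cO w}_* .
\]
\end{proposition}

\begin{proof}
By \eqref{arnold}, $\lra{(\cR-\la)w,w/b}$ is real. So the imaginary part of $\lra{\cO w,w/b}$ gives
\[
\mu\n{\nabla w}^2\lesssim\n{\cO w}_*\n{w}_\mu+\mu\n{w}^2 .
\]
Let $E$ be as in Proposition \ref{prop:ray}. Then $\n{w}_\mu\lesssim E$, and $E\lesssim\mu^{1/2}\n{\nabla w}+\n{\cO w}_*$ by \eqref{dual}. Therefore
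\[
E^2\lesssim\n{\cO w}_*E+\mu^{\frac12}E^2+\n{\cO w}_*^2 .
\]
For small $\mu_0$, we conclude that $E\lesssim\n{\cO w}_*$.
\end{proof}

\section{An approximate boundary layer corrector}

Let $\mathrm{Ai}$ be the Airy function, and let $A_0(z)=\int_{e^{i\pi/6}z}^{+\infty}\mathrm{Ai}(t)\,dt$. The first part of the next lemma is due to Romanov \cite[Lemma 2 and the remark after it]{Rom}, and is restated in \cite[Lemma A.3]{BH}. The second part comes from the standard expansion of $\mathrm{Ai}$. Both are recalled in \cite{CLWZ}.

\begin{lemma}\label{lem:airy}
The function $A_0$ has no zeros in $\{\Im z\le0\}$, and there is $c_0>0$ such that $Q=-A_0'/A_0$ satisfies $\Re Q\ge c_0$ there. Moreover, $Q(z)=e^{i\pi/4}z^{1/2}(1+o(1))$ as $|z|\to\infty$, uniformly for $-\pi\le\arg z\le0$.
\end{lemma}

The argument of $e^{i\pi/4}z^{1/2}$ lies in $[-\frac\pi4,\frac\pi4]$. So the lemma implies
\begin{equation}\label{Q}
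|Q(z)|\lesssim\Re Q(z)\lesssim(1+|z|)^{\frac12}\qquad\text{for }\Im z\le0 .
\end{equation}

\begin{lemma}\label{lem:corrector}
For each $\la\in\R$ and each parity, there is a smooth function $W$ of that parity such that $W(1)\ne0$ and, with $\Psi=\Delta^{-1}W$,
\[
|\Psi'(1)|\gtrsim1,\qquad\n{\nabla\Psi}+\mu^{\frac14}\n{W}\lesssim\lra{\la}^{\frac14},\qquad\n{\cO W}_*\lesssim\mu^{\frac1{12}} .
\]
\end{lemma}

\begin{proof}
Put
\[
L=\Big(\frac{U'(1)}{\mu}\Big)^{\frac13},\qquad z=\frac{L(\la-U(1))}{U'(1)}-\frac{i\al^2}{L^2},\qquad B(s)=\overline{\Big(\frac{A_0(z+Ls)}{A_0(z)}\Big)},\qquad Z=-B' .
\]
By \eqref{range}, $\al\lesssim L$ and $|z|\lesssim L\lra{\la}$. The Airy equation reads
\begin{equation}\label{Z}
i\mu(Z''-\al^2Z)+\big(U(1)-U'(1)s-\la\big)Z=0 .
\end{equation}
For $s\ge0$, Lemma \ref{lem:airy} and \eqref{Q} give $|B|\le e^{-c_0Ls}$ and $|Z|\lesssim-|B|'$. Hence
\begin{equation}\label{moments}
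\int_0^\infty s^j|Z|\,ds\lesssim L^{-j}\quad(0\le j\le3),\qquad|Z(0)|=L|Q(z)|\lesssim\mu^{-\frac12}\lra{\la}^{\frac12}.
\end{equation}
By \eqref{Z}, $(|Z|^2)''=2|Z'|^2+2\al^2|Z|^2>0$. As $Z$ is integrable, $|Z|$ must be strictly decreasing. So $|Z(s)|\le|Z(0)|$ and $s|Z(s)|\le\n{Z}_{L^1}\lesssim1$, and \eqref{moments} yields
\[
\n{Z}_{L^2(0,\infty)}\lesssim\mu^{-\frac14}\lra{\la}^{\frac14},\qquad\n{s^2Z}_{L^2(0,\infty)}\lesssim L^{-\frac32}.
\]

Define $W(y)=Z(1-y)\pm Z(1+y)$. Then $W(1)=Z(0)\pm Z(2)\ne0$, and $\n{W}$ has the required bound. By \eqref{ell} and \eqref{moments}, $\n{\nabla\Psi}\lesssim1$ and $\n{\Psi}_{L^\infty}\lesssim L^{-1}$. By \eqref{Z}, Taylor's formula and the symmetry of $U$,
\[
\n{\cO W}\lesssim\n{s^2Z}_{L^2(0,\infty)}+\n{\Psi}\lesssim L^{-1}\sim\mu^{\frac13}.
\]
So $\n{\cO W}_*\lesssim\mu^{1/12}$ by \eqref{dual}.

Finally, for $0\le s\le2$, the function $\gamma$ in \eqref{gamma} satisfies $\gamma(1-s)=e^{-\al s}-e^{-2\al}\gamma(s-1)$ and, by convexity, $0\le\gamma(s-1)\le s/2$. Using \eqref{moments} with $j=1$, we find
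\[
\Psi'(1)=\int_0^\infty Ze^{-\al s}\,ds+O(L^{-1})=1-\al\int_0^\infty Be^{-\al s}\,ds+O(L^{-1}).
\]
Therefore $|\Psi'(1)|\ge\frac{c_0L}{\al+c_0L}-CL^{-1}\gtrsim1$ when $\mu_0$ is small.
\end{proof}

\section{Resolvent estimate with the non-slip boundary condition}\label{sec:nonslip}

We allow a non-zero slip velocity, which will be needed for the initial data.

\begin{proposition}\label{prop:nonslip}
Let $\la\in\R$, $w\in H^1(-1,1)$ and $\psi=\Delta^{-1}w$. Then
\[
\n{\nabla\psi}+\mu^{\frac14}\n{w}\lesssim\n{\cO w}_*+\lra{\la}^{\frac14}\big(|\psi'(1)|+|\psi'(-1)|\big).
\]
\end{proposition}

\begin{proof}
We may assume that $w$ is even or odd. Take $W$ of the same parity, and put $\tau=w(1)/W(1)$. Then $w-\tau W\in H^1_0$. By Proposition \ref{prop:navier} and Lemma \ref{lem:corrector},
\[
\n{\nabla(\psi-\tau\Psi)}+\mu^{\frac14}\n{w-\tau W}+\lra{\la}^{\frac14}|\psi'(1)-\tau\Psi'(1)|\lesssim\n{\cO w}_*+\mu^{\frac1{12}}|\tau| .
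\]
Since $|\Psi'(1)|\gtrsim1$, for small $\mu_0$ this gives $\lra{\la}^{1/4}|\tau|\lesssim\n{\cO w}_*+\lra{\la}^{1/4}|\psi'(1)|$. The bounds on $\n{\nabla\Psi}$ and $\n{W}$ complete the proof.
\end{proof}

The next lemma will justify taking Fourier transforms in time.

\begin{lemma}\label{lem:spectrum}
Let $\nu\le\mu_0$ and $1\le\al\le(C_0/\nu)^{1/2}$. If $\psi\in H^2_0$ is not zero and $\cO\Delta\psi=0$, then $\Im\la<0$.
\end{lemma}

\begin{proof}
Let $w=\Delta\psi$. Testing with $\psi$ gives
\begin{equation}\label{orr}
i\mu\n{w}^2+\la\n{\nabla\psi}^2=-\lra{\cR w,\psi}=\int\big(U|\nabla\psi|^2+U'\psi'\overline\psi+b|\psi|^2\big).
\end{equation}
As $\n{w}\ge\al\n{\nabla\psi}$, we obtain $|\Re\la|\le C$ and $\al\Im\la\le\frac12C_0-\nu\al^2$.

Now fix $\nu$ and let $\al$ vary in $[1,(C_0/\nu)^{1/2}]$, so that \eqref{range} always holds. The eigenvalues $\la$ are the zeros of a determinant, formed from the values of $(\psi,\psi')$ at $y=1$ for two basic solutions with $\psi(-1)=\psi'(-1)=0$. It is entire in $\la$ and continuous in $(\la,\al)$. Its zeros in $\{\Im\la\ge0\}$ stay in a bounded set, and none is real, by Proposition \ref{prop:nonslip}. By the argument principle, their number is independent of $\al$. At $\nu\al^2=C_0$ there are none.
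\end{proof}

\section{Inviscid damping and enhanced dissipation}\label{sec:time}

For $\al\ne0$, the Fourier mode of \eqref{NS} solves
\begin{equation}\label{vort}
\left\{
\begin{aligned}
&\pa_t\om-\nu\Delta\om+i\al\cR\om=F:=i\al f^2-\pa_yf^1,\\
&\om=\Delta\phi,\qquad\phi(t,\pm1)=\phi'(t,\pm1)=0,\qquad\om|_{t=0}=\om^{\ini},
\end{aligned}\right.
\end{equation}
where $u=(-\phi',i\al\phi)$ and we drop the index $\al$. By complex conjugation, we may assume $\al\ge1$. Theorem \ref{thm:linear} is the case $f=0$ of the following result.

\begin{proposition}\label{prop:st}
There is $\ve_0>0$ such that, for $0<\nu\le\nu_0$ and $0\le\ve\le\ve_0$,
\[
\cN_\al\big(e^{\ve\nu^{1/2}t}u\big)^2\lesssim\n{\om^{\ini}}^2+\nu^{-1}\n{e^{\ve\nu^{1/2}t}f}_{L^2_{t,y}}^2 .
\]
\end{proposition}

The proof is given in Section \ref{sec:end}, after two lemmas without exponential weight. We write
\[
\cD=\n{\om^{\ini}}^2+\nu^{-1}\n{f}^2_{L^2_{t,y}}.
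\]
As an equation for $\phi\in H^1_0$, \eqref{vort} is a bounded perturbation of the Stokes equation, whose form domain is $H^2_0$. So its generator is sectorial with compact resolvent. By maximal regularity, $\om\in C_tL^2\cap L^2_tH^1$ and $\pa_t\om\in L^2_tH^{-1}$ on bounded time intervals. If $\nu\al^2\le C_0$, the eigenvalues $-i\al\la$ of the generator have negative real part by Lemma \ref{lem:spectrum}. The semigroup then decays exponentially, so the same regularity holds on $(0,\infty)$.

\subsection{The $L^2$ estimate in time}

\begin{lemma}\label{lem:L2}
We have $\al\n{u}^2_{L^2_{t,y}}+\big((\nu\al)^{1/2}+\nu^{3/2}\al^2\big)\n{\om}^2_{L^2_{t,y}}\lesssim\cD$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\nu\al^2\ge C_0$.} Testing \eqref{vort} with $-\phi$ and using the last identity in \eqref{orr}, we get
\[
\frac12\frac d{dt}\n{u}^2+\nu\n{\om}^2\le\frac{C_0}2\n{u}^2+\n{f}\n{u}.
\]
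Since $\al\n{u}\le\n{\om}$, this gives $\nu\al^2\n{\om}^2_{L^2_{t,y}}\lesssim\cD$. The claim follows because $\nu\al^2\ge1$.

\emph{Case 2: $\nu\al^2\le C_0$.} Now \eqref{range} holds, and $\nu^{3/2}\al^2\lesssim(\nu\al)^{1/2}=\al\mu^{1/2}$. We use the unitary transform $\widehat g(\la)=(\al/2\pi)^{1/2}\int_\R e^{i\al\la t}g(t)\,dt$.

\textbf{Step 1.} Let $g$ solve, for all $t\in\R$,
\[
\pa_tg+i\al\cR g=\nu\operatorname{sgn}(t)\,b\Delta g,\qquad g(t,\pm1)=0,\qquad g|_{t=0}=\om^{\ini}.
\]
This is a pair of well-posed parabolic problems, one forward and one backward in time. Since $\lra{\cR g,g/b}$ is real,
\[
\frac d{dt}\int\frac{|g|^2}b=-2\nu\operatorname{sgn}(t)\n{\nabla g}^2,\qquad\text{so}\qquad\nu\int_\R\n{\nabla g}^2dt\lesssim\n{\om^{\ini}}^2 .
\]
As $g\in C(\R;L^2)$, the equation holds across $t=0$. Thus, for almost every $\la$, we have $\widehat g(\la)\in H^1_0$ and
\[
(\cR-\la)\widehat g=-i\mu b\Delta\big(\operatorname{sgn}(t)g\big)^{\wedge}.
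\]
Let $h(t)\in\mathbb C^2$ be the pair of values of $\pa_y\Delta^{-1}g$ at $y=\pm1$. By Proposition \ref{prop:ray}, \eqref{dual} and Plancherel's theorem,
\begin{equation}\label{g}
\int_\R\big(\n{\nabla\Delta^{-1}g}^2+\mu^{\frac12}\n{g}^2\big)dt+\int_\R\lra{\la}^{\frac12}|\widehat h|^2d\la\lesssim\mu\int_\R\n{\nabla g}^2dt\lesssim\al^{-1}\cD .
\end{equation}

\textbf{Step 2.} The function $v=1_{t>0}(\om-g)$ belongs to $L^2(\R;H^1)$ and is continuous in $L^2$ at $t=0$. Hence
\[
i\al\,\cO\widehat v=\widehat{F_1},\qquad F_1=1_{t>0}\big(F+\nu(1-b)\Delta g\big),
\]
and the boundary values of $\pa_y\Delta^{-1}v$ are $-1_{t>0}h$. By \eqref{dual},
\[
\al^{-2}\int_\R\n{F_1}_*^2dt\lesssim\al^{-2}\mu^{-1}\int_0^\infty\big(\n{f}^2+\nu^2\n{\nabla g}^2\big)dt\lesssim\al^{-1}\cD .
\]
Multiplication by $1_{t>0}$ is bounded on $H^{1/4}(\R)$ \cite[Chapter 1, Theorem 11.4]{LM}. Applying this in the variable $\al t$, we deduce from \eqref{g} that
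\[
\int_\R\lra{\la}^{\frac12}\big|(1_{t>0}h)^{\wedge}\big|^2d\la\lesssim\al^{-1}\cD .
\]
Proposition \ref{prop:nonslip} and Plancherel's theorem now give
\[
\int_\R\big(\n{\nabla\Delta^{-1}v}^2+\mu^{\frac12}\n{v}^2\big)dt\lesssim\al^{-1}\cD .
\]
Since $\om=g+v$ for $t>0$, adding \eqref{g} proves the lemma.
\end{proof}

\subsection{The weighted energy estimate}

Let
\[
d=1-y^2,\qquad m=\frac{\nu+d^2}{\nu^{1/2}+d^2}.
\]
Then $m(\pm1)=\nu^{1/2}$ and
\[
\frac1m\le1+\frac{\nu^{1/2}}{\nu+d^2},\qquad|m'|\le\frac{4\nu^{1/2}d}{(\nu^{1/2}+d^2)^2}.
\]
These formulas give
\begin{equation}\label{m}
\nu^{\frac12}+d\lesssim m\le1,\qquad\int_{-1}^1\frac{dy}m\lesssim1,\qquad d|m'|\le1,\qquad|m'|^2\lesssim\nu^{-\frac12}m .
\end{equation}

\begin{lemma}\label{lem:weight}
We have $\n{m^{1/2}\om}^2_{L^\infty_tL^2_y}+\nu^{3/2}\n{\nabla\om}^2_{L^2_{t,y}}\lesssim\cD$.
\end{lemma}

\begin{proof}
Put $M=m/b$, and let $H$ solve $\Delta H=0$ with $H=M\om$ at $y=\pm1$. We test \eqref{vort} with $M\om-H\in H^1_0$ and take the real part. The non-slip condition means that $\lra{\om,e^{\pm\al y}}=0$ for all $t$. So the time derivative contributes $\frac12\frac d{dt}\n{M^{1/2}\om}^2$, as one checks by mollifying in $t$.

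For the other terms containing $M\om$, \eqref{m} and \eqref{hardy3} give
\begin{align*}
\nu\Re\lra{\nabla\om,\nabla(M\om)}&\ge\tfrac\nu2\n{M^{\frac12}\nabla\om}^2-C\nu^{\frac12}\n{\om}^2,\\
\al|\Im\lra{\cR\om,M\om}|&=\al\Big|\Im\int m'\phi\overline{\phi'}\Big|\le\al\n{\phi/d}\n{\phi'}\lesssim\al\n{u}^2,\\
\n{f}\n{\nabla(M\om)}&\le\tfrac\nu4\n{M^{\frac12}\nabla\om}^2+C\nu^{\frac12}\n{\om}^2+C\nu^{-1}\n{f}^2 .
\end{align*}

For the terms containing $H$, set $Y=\nu^{3/4}\n{\nabla\om}$, so that $Y^2\lesssim\nu\n{M^{1/2}\nabla\om}^2$. Integration by parts gives $\lra{\cR\om,H}=2\lra{\phi,U'H'}$. Hence, for any $\epsilon>0$, these terms are bounded by
\[
C\big(\nu^{\frac14}Y+\n{u}+\n{f}\big)\n{\nabla H}\le\epsilon Y^2+\al\n{u}^2+\nu^{-1}\n{f}^2+C_\epsilon(\nu^{\frac12}+\al^{-1})\n{\nabla H}^2 .
\]
Moreover, $\n{\nabla H}^2\lesssim\al\nu\n{\om}_{L^\infty}^2\lesssim\al\nu^{1/4}\n{\om}Y$. So the last term above is at most
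\[
\epsilon Y^2+C_\epsilon'\big(\nu^{\frac32}\al^2+\nu^{\frac12}\big)\n{\om}^2 .
\]
Taking $\epsilon$ small, we obtain, for some $c_1>0$,
\[
\frac d{dt}\n{M^{\frac12}\om}^2+c_1Y^2\lesssim\al\n{u}^2+\big(\nu^{\frac12}+\nu^{\frac32}\al^2\big)\n{\om}^2+\nu^{-1}\n{f}^2 .
\]
We integrate in time and use Lemma \ref{lem:L2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:st}}\label{sec:end}

By \eqref{ell} and \eqref{m},
\[
\al\n{u}^2+\n{u}^2_{L^\infty}\lesssim\n{\om}_{L^1}^2\lesssim\n{m^{\frac12}\om}^2,\qquad\nu^{\frac12}\n{\om}^2+\n{d^{\frac12}\om}^2\lesssim\n{m^{\frac12}\om}^2 .
\]
So Lemmas \ref{lem:L2} and \ref{lem:weight} give $\cN_\al(u)^2\lesssim\cD$, which is the case $\ve=0$.

Let $\sigma=\ve\nu^{1/2}$. Then $\tilde u=e^{\sigma t}u$ solves the same system with force $e^{\sigma t}f+\sigma\tilde u$. Replacing this force by zero for $t>T$ does not change the solution on $[0,T]$. Therefore, with all norms taken over $[0,T]$,
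\[
\cN_\al(\tilde u)^2\lesssim\n{\om^{\ini}}^2+\nu^{-1}\n{e^{\sigma t}f}^2_{L^2_{t,y}}+\ve^2\n{\tilde u}^2_{L^2_{t,y}} .
\]
The last term is finite and at most $\ve^2\cN_\al(\tilde u)^2$. We absorb it for small $\ve_0$, and let $T\to\infty$. \qed

\section{Nonlinear stability}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Let $\sigma=\ve_0\nu^{1/2}$. Let $X$ be the Banach space of divergence free fields that vanish on the walls and satisfy $\n{u}_X=\sum_\al\cE_\al(u)<\infty$.

For the zero mode of \eqref{NS}, we have $u_0^2=0$ and $\pa_tu_0^1-\nu\pa_y^2u_0^1=f_0^1$, with Dirichlet conditions. Testing with $\pa_y^2u_0^1$ gives $\cE_0(u)^2\le\n{\om_0^{\ini}}_{L^2}^2+\nu^{-1}\n{f_0}^2_{L^2_{t,y}}$. Together with Proposition \ref{prop:st}, this shows that the solution of \eqref{NS} with a given force obeys
\begin{equation}\label{lin}
\n{u}_X\lesssim\mathcal I+\nu^{-\frac12}\sum_\al\n{e^{\sigma t}f_\al}_{L^2_{t,y}} .
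\end{equation}

Let $u,v\in X$. Since $u_0^2=0$,
\[
(u\cdot\nabla v)_\al=\sum_{j+l=\al,\ l\ne0}\big(il\,u^1_jv_l+u_l^2\,\pa_yv_j\big).
\]
For $l\neq0$, the bound $|l|\n{u_l}_{L^2}\le\n{\om_l}_{L^2}$ gives
\[
|l|\n{e^{\sigma t}u_l}_{L^2_{t,y}}\le\big(|l|^{\frac12}\n{e^{\sigma t}u_l}_{L^2_{t,y}}\big)^{\frac13}\big(|l|^{\frac14}\n{e^{\sigma t}\om_l}_{L^2_{t,y}}\big)^{\frac23}\le\nu^{-\frac16}\cE_l(u).
\]
By \eqref{hardy3} and incompressibility, $\n{d^{-1/2}u_l^2}_{L^\infty_y}\lesssim\n{\pa_yu_l^2}_{L^2}\le|l|\n{u_l}_{L^2}$. For every $j$, including $j=0$, we have
\[
\n{u_j}_{L^\infty_{t,y}}\lesssim\cE_j(u),\qquad\n{d^{\frac12}\pa_yv_j}_{L^\infty_tL^2_y}\lesssim\cE_j(v),
\]
where the second bound uses \eqref{well} when $j\ne0$. H\"older's inequality now yields
\begin{equation}\label{bil}
\sum_\al\n{e^{\sigma t}(u\cdot\nabla v)_\al}_{L^2_{t,y}}\lesssim\nu^{-\frac16}\n{u}_X\n{v}_X .
\end{equation}

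Consider the map that sends $v\in X$ to the solution of \eqref{NS} with $f=-v\cdot\nabla v$. By \eqref{lin} and \eqref{bil}, it is a contraction of a ball of radius $C\mathcal I$ as soon as $\nu^{-2/3}\mathcal I$ is small. Its fixed point lies in $L^\infty_tH^1_0(\Omega)$, so it is the unique solution of the two-dimensional Navier-Stokes system. The last two estimates of the theorem follow by summing over $\al\ne0$.
\end{proof}

\appendix

\section{An integral estimate for the shear profile}

\begin{lemma}\label{lem:q}
Let $4\delta\le a\lesssim1$ and $V=U-U(a)$, and define $r$ and $q$ by \eqref{defq}. Then $|V|\sim r(|y|+a)$. For every $g$ with $g'\in L^2(0,\infty)$,
\begin{equation}\label{pv}
\Big|\int_0^\infty qg\Big|\lesssim a^{-1}|g(a)|+a^{-\frac12}\n{g'}_{L^2(0,\infty)} .
\end{equation}
\end{lemma}

\begin{proof}
For $y\ge0$ we have $U'(y)\sim y$. So $V=(y-a)\tilde V$, where
\[
\tilde V=\int_0^1U'\big(a+t(y-a)\big)dt\sim y+a,\qquad|\tilde V'|\lesssim1 .
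\]
It follows that $\int_0^\infty|q|r^{1/2}\lesssim a^{-1/2}$, which controls the contribution of $g-g(a)$. On $(0,2a)$, the function $b/\tilde V$ has Lipschitz constant $O(a^{-2})$. There $q$ differs by $O(a^{-2})$ from a constant multiple of $\chi/(y-a)$, which is odd about $a$. On $(2a,\infty)$ we have $|q|\lesssim y^{-2}$. Hence $|\int_0^\infty q|\lesssim a^{-1}$.
\end{proof}

\section{Hardy and elliptic estimates}

We use the following classical forms of Hardy's inequality, with $d=1-y^2$:
\begin{align}
\Big\Vert\frac{g-g(a)}{y-a}\Big\Vert_{L^2(0,\infty)}&\le2\n{g'}_{L^2(0,\infty)},\label{hardy1}\\
\n{g-g(0)}_{L^2(0,a)}&\le2\n{(a-y)g'}_{L^2(0,a)},\label{hardy2}\\
\n{g/d}+\n{d^{-\frac12}g}_{L^\infty}&\lesssim\n{g'}\qquad\text{for }g\in H^1_0(-1,1).\label{hardy3}
\end{align}

\begin{lemma}
Let $\al\ge1$ and $\psi=\Delta^{-1}w$. Then
\begin{gather}
\al\n{\nabla\psi}\le\n{w},\qquad\n{\nabla\psi}_{L^\infty}+\al^{\frac12}\n{\nabla\psi}\lesssim\n{w}_{L^1},\qquad\n{\psi}_{L^\infty}\le\n{(1-|y|)w}_{L^1},\label{ell}\\
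\int d\,\big(|\psi''|^2+\al^2|\psi'|^2\big)\le\int d\,|w|^2 .\label{well}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $\n{\nabla\psi}^2=-\lra{w,\psi}$. The Green function of $-\Delta$ is
\[
\mathcal G(y,y')=\frac{\sinh\al(1+\min\{y,y'\})\,\sinh\al(1-\max\{y,y'\})}{\al\sinh2\al}.
\]
It satisfies $|\pa_y\mathcal G|+\al\mathcal G\lesssim e^{-\al|y-y'|}$ and, by comparison with $\al=0$, $0\le\mathcal G\le1-|y'|$. This gives the rest of \eqref{ell}. Finally, since $d''=-2$, integration by parts shows that
\[
\int d\,|w|^2=\int d\,\big(|\psi''|^2+2\al^2|\psi'|^2+\al^4|\psi|^2\big)+2\al^2\n{\psi}^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} Y. Almog and B. Helffer, \emph{On the stability of symmetric flows in a two-dimensional channel}, arXiv:2212.12827.

\bibitem{BGM} J. Bedrossian, P. Germain and N. Masmoudi, \emph{Stability of the Couette flow at high Reynolds numbers in two dimensions and three dimensions}, Bull. Amer. Math. Soc. 56 (2019), 373--414.

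\bibitem{BH} J. Bedrossian and S. He, \emph{Inviscid damping and enhanced dissipation of the boundary layer for 2D Navier-Stokes linearized around Couette flow in a channel}, Comm. Math. Phys. 379 (2020), 177--226; arXiv:1909.07230.

\bibitem{CLSZ} Q. Chen, H. Li, S. Shen and Z. Zhang, \emph{Asymptotic stability of the symmetric flow via inviscid damping and enhanced dissipation}, arXiv:2510.18361.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, \emph{Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020), 125--183.

\bibitem{CWZ} Q. Chen, D. Wei and Z. Zhang, \emph{Linear inviscid damping and enhanced dissipation for monotone shear flows}, Comm. Math. Phys. 400 (2023), 215--276.

\bibitem{Ch} X. Chen, \emph{Stability thresholds for the two-dimensional plane Poiseuille flow}, arXiv:2612.05218.

\bibitem{CEW} M. Coti Zelati, T. M. Elgindi and K. Widmayer, \emph{Enhanced dissipation in the Navier-Stokes equations near the Poiseuille flow}, Comm. Math. Phys. 378 (2020), 987--1010.

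\bibitem{Del} A. Del Zotto, \emph{Enhanced dissipation and transition threshold for the Poiseuille flow in a periodic strip}, SIAM J. Math. Anal. 55 (2023).

\bibitem{DL} S. Ding and Z. Lin, \emph{Stability for the 2-D plane Poiseuille flow in a finite channel}, Sci. China Math. (2025).

\bibitem{GGN} E. Grenier, Y. Guo and T. T. Nguyen, \emph{Spectral instability of general symmetric shear flows in a two-dimensional channel}, Adv. Math. 292 (2016), 52--110.

\bibitem{GY} Y. Guo and Z. Yang, \emph{Asymptotic stability of symmetric flows with viscous inflow boundary condition}, arXiv:2602.17059.

\bibitem{IIJ} A. D. Ionescu, S. Iyer and H. Jia, \emph{On the stability of shear flows in bounded channels, II: non-monotonic shear flows}, Vietnam J. Math. 52 (2024).

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

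\bibitem{LWZ} T. Li, D. Wei and Z. Zhang, \emph{Pseudospectral bound and transition threshold for the 3D Kolmogorov flow}, Comm. Pure Appl. Math. 73 (2020), 465--557.

\bibitem{LWX} Y. Li, G. Wang and E. Xu, \emph{Asymptotic stability of symmetric convex flows for the 2D Boussinesq system via inviscid damping and enhanced dissipation}, arXiv:2611.35446.

\bibitem{LSZ} Z. Li, S. Shen and Z. Zhang, \emph{Asymptotic stability threshold of the 2-D monotone shear flow with no-slip boundary condition}, arXiv:2603.01797.

\bibitem{LZZ} T. Liang, C. Zhai and X. Zhai, \emph{Enhanced dissipation and stability threshold for the Navier-Stokes equations near Poiseuille flow}, arXiv:2609.35185.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications, Vol. I}, Springer, 1972.

\bibitem{Rom} V. A. Romanov, \emph{Stability of plane-parallel Couette flow}, Funct. Anal. Appl. 7 (1973), 137--146.

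\bibitem{TTRD} L. N. Trefethen, A. E. Trefethen, S. C. Reddy and T. A. Driscoll, \emph{Hydrodynamic stability without eigenvalues}, Science 261 (1993), 578--584.

\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping and vorticity depletion for shear flows}, Ann. PDE 5 (2019), Paper No. 3.

\bibitem{Zh} N. Zhang, \emph{Nonlinear stability of two-dimensional Poiseuille flow via a dilation multiplier}, arXiv:2611.28750.

\end{thebibliography}

\end{document}
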